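\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Elliptic stochastic quantization without supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the dimensional reduction formula of Albeverio,
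  De~Vecchi and Gubinelli, which identifies the weighted law at the origin of
  the solution of an elliptic SPDE in $\R^2$ with a finite dimensional Gibbs
  measure. The proof consists of a Gaussian integration by parts and an
  interpolation in the coupling constant. It applies when the Hessian of the
  potential is at least $-\lambda$, with $\lambda$ below a principal eigenvalue
  $\lambda_f$ determined by the spatial cut-off. This includes the convex case,
  in which we also remove the cut-off. The main theorem of those authors claims
  more, namely that for every quasi convex potential some weak solution
  satisfies the formula. We show that this claim is false: for every
  $\lambda>\lambda_f$ there is a quasi convex potential with Hessian at least
  $-\lambda$ for which no weak solution does. Beyond the threshold we prove the
  formula for a signed sum over the solutions.
\end{abstract}

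\textbf{A.M.S. subject classification:} 60H15, 60H07, 82B44

\textbf{Keywords:} stochastic quantization, elliptic SPDEs, dimensional
reduction, integration by parts

\tableofcontents

\section{Introduction}

\emph{Stochastic quantization} obtains a Gibbs measure as a marginal of the
solution of a stochastic equation. In the elliptic version, predicted by Parisi
and Sourlas~\cite{PS79,PS82}, the equation is posed in $d+2$ dimensions and the
measure lives in $d$ dimensions. We are concerned with $d=0$, that is with
\begin{equation}\label{eq:spde}
  (m^2-\Delta)\phi+f\,\partial V(\phi)=\xi\qquad\text{on }\R^2 .
\end{equation}
Here $m>0$, $\xi$ is an $\R^n$-valued white noise, $V:\R^n\to\R$ is a potential
and $f(x)=\tilde f(|x|^2)$ is a cut-off. Write $f'(x):=\tilde f'(|x|^2)$ and
\[
  \Upsilon_f(\phi):=e^{4\int f'(x)V(\phi(x))\dd x},\qquad
  \kappa(\mathrm{d}y):=Z_\kappa^{-1}
  e^{-4\pi\left(\frac{m^2}{2}|y|^2+V(y)\right)}\dd y ,
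\]
where $Z_\kappa$ makes $\kappa$ a probability measure. A \emph{weak solution} is
a probability measure $\nu$ on fields under which the left hand side
of~\eqref{eq:spde} is a white noise. It satisfies \emph{dimensional reduction}
if, for some constant $Z_f$ and all bounded measurable $h$,
\begin{equation}\label{eq:DR}
  \int h(\phi(0))\,\Upsilon_f(\phi)\,\nu(\mathrm{d}\phi)
  =Z_f\int_{\R^n}h\dd\kappa .
\end{equation}

Parisi and Sourlas represented averages over the noise by supersymmetric
functional integrals. The reduction of such integrals was derived
non-perturbatively by Cardy~\cite{Cardy} and proved by Klein, Landau and
Perez~\cite{KLP}. See~\cite{LPT,Rychkov} for recent accounts, and~\cite{BI} for
a related theorem on branched polymers. The link with the SPDE is due to
Albeverio, De~Vecchi and Gubinelli~\cite{ADG}, who went on to $d>0$
in~\cite{ADG2}. Their argument uses regularized Fredholm determinants, fermionic
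fields, analytic continuation and $L^p$ estimates of Nelson type. They note that
an elementary proof seemed to be known only for Gaussian fields, and we are not
aware of a later one.

The main result of~\cite{ADG}, Theorem~1 there, asserts that under
Hypothesis~QC below at least one weak solution satisfies~\eqref{eq:DR}. We give
an elementary proof of this assertion up to an explicit convexity threshold.
\emph{We do not prove it in its stated generality, because beyond that threshold
it is false.}

Throughout, a \emph{potential} is a smooth function $V\geq0$ such that $V$,
$\partial V$ and $\partial^2V$ grow at most exponentially. We use the following
assumptions.

\begin{description}
  \item[Hypothesis QC (quasi convexity).] For some function $H$ of at most
  exponential growth, $-v\cdot\partial V(y+rv)\leq H(y)$ for all $y\in\R^n$,
  $r\geq0$ and unit vectors $v$.
  \item[Hypothesis SC$_\lambda$ (semiconvexity).] $\partial^2V(y)\geq-\lambda$
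  for all $y\in\R^n$, where $\lambda>0$.
  \item[Hypothesis F (cut-off).] $\tilde f$ is $C^1$, $f(0)=1$, $f'\leq0$, and
  both $f$ and $f'$ decay exponentially.
\end{description}

The threshold is the principal eigenvalue
\[
  \lambda_f:=\min\Big\{\int|\nabla u|^2+m^2u^2\;:\;u\in H^1(\R^2),\
  \int fu^2=1\Big\}.
\]
The minimum is attained, and $\lambda_f>m^2$ because $0\leq f\leq1$. Let
$\varphi:=(m^2-\Delta)^{-1}\xi$. Since $\varphi(0)$ is a centred Gaussian vector
with covariance $(4\pi m^2)^{-1}\mathrm{Id}$, its law is proportional to
$e^{4\pi V}\kappa$. Unless stated otherwise, solutions are continuous fields
which are $o(|x|)$ at infinity.

\begin{theorem}\label{th:main}
  Assume Hypotheses F and SC$_\lambda$ with $\lambda<\lambda_f$. Then
  equation~\eqref{eq:spde} has a unique solution $\phi=\phi(\xi)$, and for all
  bounded measurable $h$
  \begin{equation}\label{eq:main}
    \E[h(\phi(0))\Upsilon_f(\phi)]
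    =\E\big[h(\varphi(0))e^{-4\pi V(\varphi(0))}\big].
  \end{equation}
  In particular~\eqref{eq:DR} holds, with $Z_f=(2m^2)^{n/2}Z_\kappa$.
\end{theorem}

The constant $\lambda_f$ cannot be increased, even if one is free to choose the
weak solution.

\begin{theorem}\label{th:counter}
  Let $n=1$, let $f$ satisfy Hypothesis F and let $\lambda>\lambda_f$. There is
  a potential $V$, constant outside a bounded interval and satisfying
  Hypotheses QC and SC$_\lambda$, such that no weak solution
  of~\eqref{eq:spde} satisfies~\eqref{eq:DR}.
\end{theorem}

What survives is the formula in which the solutions are counted with signs, as
in the physics literature. Let $\ind(\phi)$ be the number of negative
eigenvalues of $m^2-\Delta+f\partial^2V(\phi)$.

\begin{theorem}\label{th:signed}
  Assume Hypothesis F. Let $V=V_0+V_1$, where $V_0$ is a potential satisfying
  SC$_\lambda$ with $\lambda<\lambda_f$, and $V_1$ is smooth and bounded
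  together with its first two derivatives. Then the number of solutions
  of~\eqref{eq:spde} has finite expectation. The signed measure
  \[
    \nu(A):=\E\sum_{\phi\in A\ \mathrm{solving}\ \eqref{eq:spde}}(-1)^{\ind(\phi)}
  \]
  is mapped to the law of $\xi$ by the left hand side of~\eqref{eq:spde}, and it
  satisfies~\eqref{eq:DR}.
\end{theorem}

Finally, in the convex case the cut-off and the weight can be dropped.

\begin{theorem}\label{th:removal}
  Assume SC$_\lambda$ with $\lambda<m^2$, and let $0<\beta<\sqrt{m^2-\lambda}$.
  Almost surely the equation $(m^2-\Delta)\phi+\partial V(\phi)=\xi$ has exactly
  one continuous solution with $\phi(x)=O(e^{\beta|x|})$. For every $x$ the law
  of $\phi(x)$ is $\kappa$.
\end{theorem}

\begin{remark}
  We compare these statements with~\cite{ADG}, using the numbering of its arXiv
  version.
  \begin{enumerate}
    \item Hypothesis CO of~\cite{ADG} requires a $C^2$, non-increasing,
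    exponentially decaying cut-off with $\Delta f\leq b^2f$ and $b^2<4m^2$.
    Integration over $\{|x|>r\}$ gives
    $r|\partial_rf|\leq b^2\int_r^\infty sf\dd s$, so CO implies F once
    $f(0)=1$. This normalization is tacit in~\cite{ADG}. Without it, $V$ must be
    replaced by $f(0)V$ in $\kappa$. Thus Theorem~\ref{th:counter}
    contradicts~\cite[Theorem~1]{ADG} for every normalized cut-off allowed
    there. Remark~\ref{rem:gap} locates the gap.
    \item The convexity Hypothesis C of~\cite{ADG} is used, in Corollary~11
    there, in the form $m^2+\partial^2V\geq\varepsilon>0$. With this reading,
    Theorems~\ref{th:main} and~\ref{th:removal} contain Theorems~3 and~4
    of~\cite{ADG}. The printed hypothesis, strict convexity of $V+m^2|y|^2$,
    lacks a factor $1/2$. By Theorem~\ref{th:counter} it does not suffice when
    $\lambda_f<2m^2$.
    \item Theorem~\ref{th:signed} covers the quartic potentials with bounded
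    perturbation of~\cite[Theorem~17]{ADG}, and the potentials of
    Theorem~\ref{th:counter}. We do not know whether the signed sum is
    integrable for every potential satisfying QC. We also do not treat the
    endpoint $\lambda=\lambda_f$ in Theorem~\ref{th:main}.
  \end{enumerate}
\end{remark}

The proof of Theorem~\ref{th:main} combines the translation invariance of $\xi$
with the commutator $[\Delta,x_j]=2\partial_j$. The resulting
identity~\eqref{eq:ward} is the counterpart of the Ward identity for the
superrotations of Parisi and Sourlas (see e.g.~\cite{TT}). The idea of
differentiating along an interpolation and cancelling the derivative by a Ward
identity is Cardy's~\cite{Cardy}. The point here is that both steps can be
carried out directly on the SPDE. The passage from Theorem~\ref{th:main} to
Theorem~\ref{th:signed} by analytic continuation follows the strategy
of~\cite{ADG}. Malliavin derivatives were used in~\cite{GHR} to prove
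decorrelation for elliptic SPDEs, and we use them for a similar purpose in
Theorem~\ref{th:removal}. That multiple solutions may spoil dimensional
reduction was already pointed out in~\cite{PS82}.

\medskip\noindent\textbf{Plan.} Sections~\ref{sec:spde} and~\ref{sec:red}
contain the whole proof of Theorem~\ref{th:main}. Sections~\ref{sec:counter},
\ref{sec:signed} and~\ref{sec:removal} prove Theorems~\ref{th:counter},
\ref{th:signed} and~\ref{th:removal}, and are independent of one another.
Appendix~\ref{app} states the textbook facts on Wiener space that we need. No
result of~\cite{ADG} is used.

\section{The elliptic SPDE}\label{sec:spde}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and
the norm of $\cH:=L^2(\R^2;\R^n)$, and $c$ for constants which may change from
line to line. The operator $\cI:=(m^2-\Delta)^{-1}$ maps $\cH$ onto the Sobolev
space $H^2$, whose elements are continuous and vanish at infinity. Its kernel
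$\cG$ is positive and lies in $L^1\cap L^2$.

Let $\cX$ be the separable Banach space of continuous fields which are $o(|x|)$,
with norm $\sup_x|\phi(x)|/(1+|x|)$. It contains the space on which the weak
solutions of~\cite{ADG} are defined. The stationary Gaussian field
$\varphi=\cI\xi$ is continuous and $O(\sqrt{\log|x|})$ almost surely, so we may
realize $\xi$ on $\cW:=(m^2-\Delta)\cX$. For $\phi\in\cX$ the functions
$f\partial V(\phi)$, $f\partial^2V(\phi)$ and $f'V(\phi)$ decay exponentially.
Hence~\eqref{eq:spde} is equivalent to
\begin{equation}\label{eq:mild}
  \phi+\cI(f\partial V(\phi))=\varphi ,
\end{equation}
and every solution lies in $\varphi+H^2$. In this section and the next we assume
the hypotheses of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:linear}
  Let $M$ be a bounded measurable field of symmetric matrices with
  $M\geq-\lambda f$. Then $L=m^2-\Delta+M$ is an isomorphism from $H^2$ onto
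  $\cH$, and for $w\in H^2$
  \[
    |w|\leq\cG*(\lambda f|w|+|Lw|),\qquad
    \|w\|_{H^1}+\|w\|_\infty\leq c\|Lw\| ,
  \]
  where $c$ depends only on $m$, $\lambda$ and $\lambda_f$.
\end{lemma}

\begin{proof}
  The operator $L$ is self-adjoint on $H^2$, and the definition of $\lambda_f$
  gives
  $\langle w,Lw\rangle\geq(1-\lambda/\lambda_f)(\|\nabla w\|^2+m^2\|w\|^2)$.
  This proves invertibility and the $H^1$ bound. Kato's inequality
  $\Delta|w|\geq\frac{w}{|w|}\cdot\Delta w$ gives
  $(m^2-\Delta)|w|\leq\lambda f|w|+|Lw|$ in the sense of distributions.
  Convolution with $\cG$ yields the pointwise bound, and the uniform bound
  follows from $\cG\in L^2$.
\end{proof}

\begin{proposition}\label{prop:exist}
  For every $\varphi\in\cX$ the map
  $\Psi(\phi):=(m^2-\Delta)(\phi-\varphi)+f\partial V(\phi)$ is a $C^1$
  diffeomorphism from $\varphi+H^2$ onto $\cH$, and
  \begin{equation}\label{eq:stab}
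    \|\phi_1-\phi_2\|_\infty\leq c\|\Psi(\phi_1)-\Psi(\phi_2)\| .
  \end{equation}
  Thus~\eqref{eq:mild} has the unique solution $\phi=\Psi^{-1}(0)$, which
  depends continuously on $\varphi$.
\end{proposition}

\begin{proof}
  Lemma~\ref{lem:linear} with $M=f\int_0^1\partial^2V(s\phi_1+(1-s)\phi_2)\dd s$
  gives~\eqref{eq:stab}. By the same lemma the derivative of $\Psi$ is
  everywhere invertible, so the range of $\Psi$ is open. The range is also
  closed. Indeed, if $\Psi(\phi_k)$ converges, then $\phi_k-\varphi$ converges
  uniformly by~\eqref{eq:stab}, so $f\partial V(\phi_k)$ converges in $\cH$ and
  $\phi_k-\varphi$ converges in $H^2$. Finally, if $\varphi_k\to\varphi$ in
  $\cX$, then $\phi+\varphi_k-\varphi$ solves the equation with datum
  $\varphi_k$ up to an error which tends to zero in $\cH$. Continuity follows
  from~\eqref{eq:stab}.
\end{proof}

From now on $L:=m^2-\Delta+f\partial^2V(\phi)$. Since $\phi(\xi+k)=\Psi^{-1}(k)$,
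the derivative of the solution with respect to the noise is
\begin{equation}\label{eq:response}
  \partial_s\phi(\xi+sk)|_{s=0}=L^{-1}k,\qquad k\in\cH .
\end{equation}
The next lemma will reduce everything to compactly supported potentials.

\begin{lemma}\label{lem:trunc}
  There are potentials $V_k\in C_c^\infty(\R^n)$ satisfying SC$_\lambda$ such
  that $V_k\to V$ and $\partial V_k\to\partial V$ locally uniformly, and
  $V_k(y)+|\partial V_k(y)|\leq ce^{c|y|}$ uniformly in $k$.
\end{lemma}

\begin{proof}
  Consider the positive part of
  \[
    y\mapsto\sup_{|z|\leq k}\Big[V(z)+\partial V(z)\cdot(y-z)
    -\frac\lambda2|y-z|^2\Big].
  \]
  It has compact support, lies between $0$ and $V$, equals $V$ for $|y|\leq k$,
  and becomes convex after adding $\lambda|y|^2/2$. Let $V_k$ be its
  mollification at scale $1/k$. The bound on $V_k$ is clear. The bound on
  $\partial V_k$ follows from $\partial V_k(y)\cdot v\leq V_k(y+v)+\lambda/2$
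  for unit vectors $v$.
\end{proof}

\section{Dimensional reduction}\label{sec:red}

Let $D$ be the Malliavin derivative and $\DD$ its domain in $L^2(\PP)$. Fix
$j\in\{1,2\}$ and let $\tau_aw:=w(\cdot+a\mathbf{e}_j)$. We begin with the usual
formula for the generator of an orthogonal group acting on Wiener space.

\begin{lemma}\label{lem:gauss}
  Let $X\in\DD$ with $DX\in L^2(\PP;H^1)$, and suppose that
  $\dot X:=\partial_aX(\tau_a\xi)|_{a=0}$ exists in $L^2(\PP)$. Then for all
  $F\in\DD$
  \[
    \E[F\dot X]=-\E\langle DF,\partial_jDX\rangle .
  \]
\end{lemma}

\begin{proof}
  By density we may take $F=P(\xi(k_1),\dots,\xi(k_N))$ with $P\in C_b^\infty$
  and $k_i\in C_c^\infty$. We have
  $\E[F(\xi)X(\tau_a\xi)]=\E[F(\tau_{-a}\xi)X(\xi)]$ and
  $(\tau_{-a}\xi)(k)=\xi(\tau_ak)$. Differentiating at $a=0$ and integrating by
  parts,
  \[
    \E[F\dot X]=\sum_i\E[\xi(\partial_jk_i)\,\partial_iP\,X]
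    =\E\langle\partial_jDF,DX\rangle
    +\sum_{i,l}\langle\partial_jk_i,k_l\rangle\,\E[\partial_i\partial_lP\,X].
  \]
  The last sum vanishes because $\langle\partial_jk_i,k_l\rangle$ is
  antisymmetric in $(i,l)$.
\end{proof}

It is convenient to absorb the Gibbs factor into the weight, and to set
\[
  \Phi_V(\phi):=4\pi V(\phi(0))+4\int f'(x)V(\phi(x))\dd x .
\]
Since $\int f'=-\pi$, adding a constant to $V$ does not change $\Phi_V$.

\begin{proposition}\label{prop:ward}
  Let $V\in C_c^\infty$, $h\in C_b^1$ and $F:=h(\phi(0))e^{\Phi_V(\phi)}$. Then
  \[
    \E\langle DF,f\partial V(\phi)\rangle=\E[F\,\Phi_V(\phi)] .
  \]
\end{proposition}

\begin{proof}
  Write $v:=\partial V(\phi)$. Let $g\in C^1(\R^2)$ decay exponentially together
  with its gradient, and put $X:=\int gV(\phi)$. By~\eqref{eq:response} and
  Lemma~\ref{lem:linear}, $F$ and $X$ are bounded and have bounded derivatives
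  along $\cH$, so they belong to $\DD$. Moreover $p:=DX=L^{-1}(gv)$ is bounded
  in $H^1$.

  Translating the noise amounts to translating the cut-off in the opposite
  direction. More precisely, $X(\tau_a\xi)=\int(\tau_{-a}g)V(\psi_a)$, where
  $\psi_a$ is the solution with noise $\xi$ and cut-off $\tau_{-a}f$. By the
  implicit function theorem $\partial_a\psi_a|_{a=0}=L^{-1}(v\,\partial_jf)$.
  Lemma~\ref{lem:linear} applies with the same constant to all translates of
  $f$, so $\partial_aX(\tau_a\xi)$ is bounded by a deterministic constant. Hence
  Lemma~\ref{lem:gauss} applies, and gives
  \begin{equation}\label{eq:one}
    \E\langle DF,\partial_jp\rangle
    =\E\Big[F\int\partial_jg\,V(\phi)\Big]-\E[F\langle p,v\,\partial_jf\rangle].
  \end{equation}

  On the other hand, by~\eqref{eq:response}, shifting the noise by $Lw$ moves
  $\phi$ by $w$ to first order. Therefore
  \[
    \langle DF,Lw\rangle=4F\langle f'v,w\rangle
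    \qquad\text{for all $w\in H^2$ with $w(0)=0$.}
  \]
  We take $w=x_jp$. It lies in $H^2$, as one sees by Fourier transform, because
  $(m^2-\Delta)p=gv-f\partial^2V(\phi)p$ decays exponentially. Since
  $L(x_jp)=x_jgv-2\partial_jp$ and $2x_jf'=\partial_jf$, we obtain
  \begin{equation}\label{eq:two}
    \langle DF,x_jgv\rangle
    =2\langle DF,\partial_jp\rangle+2F\langle p,v\,\partial_jf\rangle .
  \end{equation}
  Take expectations in~\eqref{eq:two} and insert~\eqref{eq:one}. The terms
  containing $\partial_jf$ cancel, leaving
  \begin{equation}\label{eq:ward}
    \E\langle DF,x_jg\,\partial V(\phi)\rangle
    =2\,\E\Big[F\int\partial_jg\,V(\phi)\Big].
  \end{equation}

  Now choose $g=g_j:=x_jf/(|x|^2+\varepsilon)$ and sum over $j=1,2$. As
  $\varepsilon\to0$, the function $\sum_jx_jg_j$ tends to $f$ in $L^2$, while
  \[
    2\sum_j\partial_jg_j=\frac{4|x|^2f'}{|x|^2+\varepsilon}
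    +\frac{4\varepsilon f}{(|x|^2+\varepsilon)^2}
  \]
  is bounded in $L^1$ and tends to $4f'+4\pi\delta_0$ against bounded continuous
  functions. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Existence and uniqueness were shown in Proposition~\ref{prop:exist}. It
  suffices to prove~\eqref{eq:main} for $h\in C^1_b$. Suppose first that
  $V\in C_c^\infty$. For $t\in[0,1]$ let $\phi_t$ be the solution with potential
  $tV$, let $L_t$ be the corresponding linearized operator, and put
  $F_t:=h(\phi_t(0))e^{t\Phi_V(\phi_t)}$. By the implicit function theorem
  $\partial_t\phi_t=-L_t^{-1}(f\partial V(\phi_t))$. Comparing
  with~\eqref{eq:response}, we find
  \[
    \partial_tF_t=F_t\,\Phi_V(\phi_t)-\langle DF_t,f\partial V(\phi_t)\rangle .
  \]
  The right hand side is bounded. For $t>0$ it has mean zero, by
  Proposition~\ref{prop:ward} applied to $tV$. Hence
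  $\E[F_1]=\E[F_0]=\E[h(\varphi(0))]$. Replacing $h$ by $he^{-4\pi V}$
  gives~\eqref{eq:main}.

  For general $V$, take $V_k$ from Lemma~\ref{lem:trunc} and let $\phi_k$ be the
  corresponding solutions. By~\eqref{eq:stab},
  $\|\phi_k-\phi\|_\infty\leq c\|f(\partial V_k-\partial V)(\phi)\|\to0$.
  Consequently $\int f'V_k(\phi_k)\to\int f'V(\phi)$. All the weights are at
  most $1$, so~\eqref{eq:main} passes to the limit.
\end{proof}

\section{Failure beyond the threshold}\label{sec:counter}

In this section $n=1$ and $f$ satisfies Hypothesis F. The covariance of
$\varphi$ is $\cC:=\cG*\cG$. For a weak solution $\nu$ and $\theta\geq0$ define
\[
  a(\theta):=e^{-\theta^2\cC(0)/2}
  \int e^{\theta\phi(0)+\Phi_V(\phi)}\,\nu(\mathrm{d}\phi).
\]
If~\eqref{eq:DR} holds, it extends by monotone convergence to
$h(y)=e^{\theta y+4\pi V(y)}$, and it shows that $a(\theta)$ \emph{does not
depend on} $\theta$. We shall construct $V$ such that every weak solution has
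$a(0)>1\geq\limsup_{\theta\to\infty}a(\theta)$.

\begin{lemma}\label{lem:tail}
  If $V$ is constant outside a bounded interval, then
  $\limsup_{\theta\to\infty}a(\theta)\leq1$ for every weak solution $\nu$.
\end{lemma}

\begin{proof}
  Define $\varphi$ as a function of $\phi$ by~\eqref{eq:mild}. Under $\nu$ it
  has the law of $\cI\xi$. Under the probability measure
  $\nu_\theta:=e^{\theta\varphi(0)-\theta^2\cC(0)/2}\nu$, the field
  $\zeta:=\varphi-\theta\cC$ has that law. Moreover
  \begin{equation}\label{eq:tilt}
    a(\theta)=\int\exp\Big(\Phi_V(\phi)-\theta\int\cG f\,V'(\phi)\dd x\Big)
    \,\nu_\theta(\mathrm{d}\phi).
  \end{equation}
  We have $|\phi-\varphi|\leq m^{-2}\|V'\|_\infty$. So there is a constant $K>0$
  such that $V(\phi(x))=V(+\infty)$ and $V'(\phi(x))=0$ for all $x$ outside
  \[
    A_\theta:=\{x:\theta\,\cC(x)\leq K+|\zeta(x)|\}.
  \]
  In terms of modified Bessel functions, $\cG=\frac1{2\pi}K_0(m|x|)$ and
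  $\cC=\frac{|x|}{4\pi m}K_1(m|x|)$. Since $K_0\leq K_1$, on $A_\theta$ we have
  $\theta\cG\leq2m(K+|\zeta|)/|x|$. As $\Phi_V=\Phi_{V-V(+\infty)}$, the
  exponent in~\eqref{eq:tilt} is at most
  \[
    \Theta_\theta(\zeta):=c\,\mathbf 1_{A_\theta}(0)
    +c\int_{A_\theta}\Big(|f'|+\frac{f}{|x|}(K+|\zeta|)\Big)\dd x .
  \]
  Thus $a(\theta)\leq\E[e^{\Theta_\theta(\cI\xi)}]$. For fixed $\zeta\in\cX$,
  $\Theta_\theta(\zeta)$ decreases to $0$ as $\theta\to\infty$, because $\cC>0$.
  Finally $\E[e^{\Theta_0(\cI\xi)}]<\infty$, by Jensen's inequality and
  stationarity, because $f/|x|$ is integrable. Dominated convergence concludes
  the proof.
\end{proof}

Next we find a forcing for which the equation has a single solution, whose
weight exceeds the Gaussian cost of that forcing. Let $u$ be the positive
minimizer in the definition of $\lambda_f$, and let
$L_*:=m^2-\Delta-\lambda_ff\geq0$. The following facts are standard. The kernel
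of $L_*$ is spanned by $u$. The function $u$ is radial and belongs to
$C^2\cap H^3$, and $u$ and $\nabla u$ decay exponentially. Since $H^1$ embeds
compactly in $L^2(f\mathrm{d}x)$, every minimizing sequence has a subsequence
converging in $H^1$ to $\pm u$. Put
\[
  \psi_*:=s\,x_1u,\qquad\text{with $s>0$ fixed by}\quad
  \int fu^2\psi_*^2=\frac12 .
\]
Note that $L_*(x_1u)=-2\partial_1u$. For $\delta>0$ define
\[
  P(y):=-\frac{\lambda_f}2y^2+\delta\Big(\frac{y^4}4-\frac{y^2}2\Big),\qquad
  \eta:=(m^2-\Delta)\psi_*+fP'(\psi_*)
  =-2s\,\partial_1u+\delta f(\psi_*^3-\psi_*).
\]

\begin{lemma}\label{lem:forcing}
  For all sufficiently small $\delta>0$:
  \begin{enumerate}
    \item[(i)] $\psi_*$ is the only solution in $H^2$ of
    $(m^2-\Delta)\psi+fP'(\psi)=\eta$;
    \item[(ii)] $\Phi_P(\psi_*)>\frac12\|\eta\|^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $\psi_*+w$ be another solution. Subtracting the equations and testing
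  with $w$ gives
  \[
    \langle w,L_*w\rangle+\delta\int fw^2(3\psi_*^2+3\psi_*w+w^2)
    =\delta\int fw^2 .
  \]
  Since $w\neq0$, this forces $\int fw^2>0$. Write $w=tz$ with $t\in\R$ and
  $\int fz^2=1$. Both terms on the left are non-negative, so
  $\langle z,L_*z\rangle\leq\delta$ and
  \[
    1\geq\int fz^2(3\psi_*^2+3t\psi_*z+t^2z^2)
    \geq3\int fz^2\psi_*^2-\frac{9\,(\int f\psi_*z^3)^2}{4\int fz^4}.
  \]
  If this happened along a sequence $\delta\to0$, a subsequence of the functions
  $z$ would converge to $\pm u$ in $H^1$, hence in $L^4$. Now
  $\int f\psi_*u^3=0$, because $\psi_*$ is odd in $x_1$. In the limit we would
  get $1\geq3/2$.

  (ii) Pairing $L_*(x_1u)=-2\partial_1u$ with $\partial_1u$, and using
  $L_*\partial_1u=\lambda_fu\,\partial_1f$, we find
  $\|\partial_1u\|^2=-\lambda_f\int x_1^2f'u^2$. Since $P(\psi_*(0))=0$,
  \[
    \Phi_P(\psi_*)-\frac12\|\eta\|^2
    =-2s^2\Big(\lambda_f\int x_1^2f'u^2+\|\partial_1u\|^2\Big)
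    +\delta(J_4-J_2)+O(\delta^2),
  \]
  where the bracket vanishes and, for $k=2,4$,
  \begin{align*}
    J_k&:=\frac4k\int f'\psi_*^k+2s\int f\psi_*^{k-1}\partial_1u\\
    &\phantom{:}=\frac{2s^k}k\int x_1^{k-1}\partial_1(fu^k)
    =-\frac{2(k-1)}k\,s^2\int fu^2\psi_*^{k-2}.
  \end{align*}
  Thus $J_2=-s^2$ and $J_4=-\frac34s^2$, and the difference equals
  $\delta s^2/4+O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
  Fix $\delta<\lambda-\lambda_f$ as in Lemma~\ref{lem:forcing}, and
  $K>\|\psi_*\|_\infty+m^{-2}\|\eta\|_\infty$ with $P'(K)>0$. Choose a smooth
  even function $W$, constant outside a bounded interval, such that $W=P$ on
  $[-K,K]$, $W'\geq0$ on $[K,\infty)$ and $W''\geq-\lambda$. Consider
  \begin{equation}\label{eq:W}
    \psi+\cI(fW'(\psi))=\zeta .
  \end{equation}
  For $\zeta=\cI\eta$, any continuous solution lies in $H^2\cap C^2$ and
  vanishes at infinity. At a maximum point of $|\psi|$ with $|\psi|>K$ the
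  equation would give $m^2|\psi|\leq\|\eta\|_\infty$. So $|\psi|\leq K$, and
  $\psi=\psi_*$ by Lemma~\ref{lem:forcing}(i).

  By Lemma~\ref{lem:forcing}(ii) there is $\gamma>0$ with
  $\Phi_W(\psi_*)>\frac12\|\eta\|^2+\gamma$. Let $\cN_R$ be the set of fields in
  $\cX$ which are bounded by $1/R$ on $\{|x|\leq R\}$. We claim that, for some
  $R$,
  \begin{equation}\label{eq:claim}
    \Phi_W(\psi)\geq\tfrac12\|\eta\|^2+\gamma\qquad
    \text{for all solutions $\psi$ of~\eqref{eq:W} with $\zeta\in\cI\eta+\cN_R$.}
  \end{equation}
  Otherwise, take a violating pair $(\psi_R,\zeta_R)$ for each integer $R$. As
  $W'$ is bounded and $\cG\in L^1$, the functions $\psi_R-\zeta_R$ are uniformly
  bounded and equicontinuous. A subsequence of $\psi_R$ therefore converges
  locally uniformly to a solution of~\eqref{eq:W} with $\zeta=\cI\eta$, that is
  to $\psi_*$. Along it $\Phi_W(\psi_R)\to\Phi_W(\psi_*)$, a contradiction.

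  For $\varepsilon>0$ define
  \[
    V(y):=\varepsilon^{-2}\big(W(\varepsilon y)-\min W\big)+1 .
  \]
  This potential is constant outside a bounded interval. It satisfies
  SC$_\lambda$, and also QC with $H\equiv\|V'\|_\infty$. If $\phi$
  solves~\eqref{eq:mild}, then $\psi=\varepsilon\phi$ solves~\eqref{eq:W} with
  $\zeta=\varepsilon\varphi$, and $\Phi_V(\phi)=\varepsilon^{-2}\Phi_W(\psi)$.
  By~\eqref{eq:claim} and the Cameron--Martin bound~\eqref{eq:CM}, every weak
  solution satisfies
  \[
    a(0)\geq e^{(\frac12\|\eta\|^2+\gamma)/\varepsilon^2}\,
    \PP(\varepsilon\varphi\in\cI\eta+\cN_R)
    \geq e^{\gamma/\varepsilon^2}\,\PP(\varepsilon\varphi\in\cN_R).
  \]
  The last probability tends to $1$ as $\varepsilon\to0$. So for small
  $\varepsilon$ we have $a(0)>1$ for all weak solutions. By
  Lemma~\ref{lem:tail}, the function $a$ is not constant for any of them,
  and~\eqref{eq:DR} fails.
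\end{proof}

\begin{remark}\label{rem:gap}
  In~\cite[Proposition~20]{ADG} a positive weak solution is extracted from the
  signed formula by extending a linear functional from a sum
  $\mathcal V_1+\mathcal V_2$ of two spaces. The first consists of the functions
  of the noise, the second of the functions $h(\phi(0))\Upsilon_f(\phi)$.
  Positivity is verified on each summand, but the extension theorem needs it on
  the sum, and this does not follow. In our example the excess weight coming
  from noises near $\eta/\varepsilon$ is cancelled, in the signed formula, by
  solutions of odd index belonging to other noises. A positive measure cannot
  produce this cancellation.
\end{remark}

\section{The signed sum over solutions}\label{sec:signed}

This is the only section in which determinants appear. The notation $D^*$,
$\dett$ and $\Lambda_U$ is explained in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{th:signed}]
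  Let $\phi_0:\cW\to\cX$ be the solution map for the potential $V_0$. It is a
  bijection by Proposition~\ref{prop:exist}. Put
  $L_0:=m^2-\Delta+f\partial^2V_0(\phi_0)$ and $U:=f\partial V_1(\phi_0)$. The
  solutions of~\eqref{eq:spde} with potential $V_0+tV_1$ are exactly the fields
  $\phi_0(w)$ with $w+tU(w)=\xi$. By~\eqref{eq:response},
  $DU=f\partial^2V_1(\phi_0)L_0^{-1}$. Along $\cH$, the operator
  $L_0^{-1}:\cH\to L^\infty$ is continuous and uniformly bounded, and so is
  $f\partial^2V_1(\phi_0)\in L^2$. Hence $U$ is $H$-$C^1$, and $\|U\|$ and
  $\|DU\|_{\mathrm{HS}}$ are bounded by a deterministic constant.

  We first show that $D^*U$ has all exponential moments. By
  Lemma~\ref{lem:linear}, the functions
  $(DU)^{\mathsf T}k=L_0^{-1}(f\partial^2V_1(\phi_0)k)$ with $\|k\|\leq1$ are
  bounded in $H^1$ and dominated by $c\,\cG*(f(1+|k|))$. By Rellich's criterion
  they lie in a compact subset of $\cH$ which does not depend on the noise.
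  Given $t\in\R$, there is thus an orthogonal projection $\Pi$ of finite
  codimension with $\|t\,DU\,\Pi\|_{\mathrm{op}}\leq1/2$. Two points with the
  same image under $\mathrm{Id}+t\Pi U$ differ by an element of $\Pi\cH$, so
  this map is injective. Then~\eqref{eq:area} gives
  $\E|\Lambda_{t\Pi U}|\leq1$. Since
  \[
    \dett(1+t\Pi\,DU)=\dett(1+t\Pi\,DU\,\Pi)\geq e^{-ct^2},
  \]
  we get $\E[e^{-tD^*(\Pi U)}]<\infty$. If $(k_i)$ is an orthonormal basis of
  the finite dimensional space $\ker\Pi$, then
  $|D^*(U-\Pi U)|\leq c(1+\sum_i|\xi(k_i)|)$. By the Cauchy--Schwarz inequality,
  $\E[e^{-tD^*U/2}]<\infty$.

  It follows that $t\mapsto\Lambda_{tU}$ is an entire function with values in
  $L^1(\PP)$. For small real $t$ we have $\Lambda_{tU}>0$, and
  Theorem~\ref{th:main} applies to $V_0+tV_1$ after the addition of a constant.
  Together with~\eqref{eq:area}, this gives
  \begin{align*}
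    \E\big[h(\phi_0(0))\,e^{4\int f'(V_0+tV_1)(\phi_0)}\Lambda_{tU}\big]
    &=\E\big[h(\varphi(0))\,e^{-4\pi(V_0+tV_1)(\varphi(0))}\big],\\
    \E\big[e^{\mathrm{i}\xi(k)+\mathrm{i}t\langle k,U\rangle}\Lambda_{tU}\big]
    &=e^{-\|k\|^2/2},\qquad k\in C_c^\infty .
  \end{align*}
  All terms are entire in $t$, so both identities hold at $t=1$. They say that
  the image of $\Lambda_U\,\PP$ under $\phi_0$ has the two required properties.

  It remains to identify this image with $\nu$. By~\eqref{eq:area}, the expected
  number of solutions is $\E|\Lambda_U|<\infty$, and the image counts each
  solution with the sign of $\dett(1+DU)$. The non-zero eigenvalues of $DU$ are
  those of the self-adjoint operator
  $B:=L_0^{-1/2}f\partial^2V_1(\phi_0)L_0^{-1/2}$. Since
  $L_0^{1/2}(1+B)L_0^{1/2}=m^2-\Delta+f\partial^2V(\phi_0)$, exactly
  $\ind(\phi_0)$ of them are smaller than $-1$. The sign is therefore
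  $(-1)^{\ind(\phi_0)}$.
\end{proof}

\section{Removal of the cut-off}\label{sec:removal}

For slowly varying cut-offs, $\log\Upsilon_f$ is an average over a large region.
It is therefore almost deterministic, and the weight drops out of the formula.

\begin{proof}[Proof of Theorem~\ref{th:removal}]
  Let $\cG_\lambda$ be the kernel of $(m^2-\lambda-\Delta)^{-1}$. Suppose that
  $\phi_1,\phi_2$ are continuous and $O(e^{\beta|x|})$, and that they
  solve~\eqref{eq:spde} with the same noise and with data $(f_1,V_1)$ and
  $(f_2,V_2)$, where $0\leq f_1\leq1$ and $\partial^2V_1\geq-\lambda$. Put
  $r:=f_1\partial V_1(\phi_2)-f_2\partial V_2(\phi_2)$. Kato's inequality gives
  $(m^2-\lambda-\Delta)|\phi_1-\phi_2|\leq|r|$. Since
  $\beta<\sqrt{m^2-\lambda}$, we may convolve with $\cG_\lambda$ to get
  \begin{equation}\label{eq:comp}
    |\phi_1-\phi_2|\leq\cG_\lambda*|r| .
  \end{equation}
  In particular the solution with $f\equiv1$ is unique.

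  Let $f_R(x):=e^{-|x|^2/R^2}$. Since $\lambda<m^2<\lambda_{f_R}$,
  Theorem~\ref{th:main} provides solutions $\phi_R$ with these cut-offs.
  By~\eqref{eq:comp} with $f_2=0$, we have
  $|\phi_R-\varphi|\leq\cG_\lambda*|\partial V(\varphi)|$. As
  $\varphi=O(\sqrt{\log|x|})$, almost surely $\phi_R=O(1+|x|^{1/2})$ uniformly
  in $R$. Using~\eqref{eq:comp} again,
  \[
    |\phi_R-\phi_{R'}|\leq
    \cG_\lambda*\big(|f_R-f_{R'}|\,|\partial V(\phi_{R'})|\big)\to0
  \]
  locally uniformly as $R,R'\to\infty$. The limit $\phi$ is $O(1+|x|^{1/2})$ and
  solves the equation with $f\equiv1$. By uniqueness it is stationary, so it
  suffices to find the law of $\phi(0)$.

  Suppose first that $V\in C_c^\infty$, and let
  $Y_R:=\log\Upsilon_{f_R}(\phi_R)$. By~\eqref{eq:response},
  $DY_R=4L^{-1}(f_R'\partial V(\phi_R))$, where $L\geq m^2-\lambda$. The
  Poincar\'e inequality gives
  \[
    \operatorname{Var}(Y_R)\leq\E\|DY_R\|^2\leq c\|f_R'\|^2=O(R^{-2}).
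  \]
  Since $|Y_R|\leq4\pi\|V\|_\infty$, we get $e^{Y_R}/\E[e^{Y_R}]\to1$ in
  $L^1(\PP)$. Theorem~\ref{th:main} says that
  $\E[h(\phi_R(0))e^{Y_R}]/\E[e^{Y_R}]=\int h\dd\kappa$. Letting $R\to\infty$
  with $h$ bounded and continuous shows that $\phi(0)$ has law $\kappa$.

  For general $V$, take $V_k$ from Lemma~\ref{lem:trunc}. By~\eqref{eq:comp} the
  corresponding solutions satisfy
  $|\phi_k-\phi|\leq\cG_\lambda*|(\partial V_k-\partial V)(\phi)|\to0$
  pointwise, and the corresponding Gibbs measures converge to $\kappa$.
\end{proof}

\appendix
\section{Facts on Wiener space}\label{app}

We work on the abstract Wiener space $(\cW,\cH,\PP)$ of the white noise. The
following facts can be found in~\cite{Bogachev,Nualart}. The functionals
$P(\xi(k_1),\dots,\xi(k_N))$ with $P\in C_b^\infty$ and $k_i\in C_c^\infty$ are
dense in $\DD$. A bounded measurable functional which is $C^1$ along $\cH$, with
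bounded derivative, belongs to $\DD$, and $D$ is that derivative. The same holds
for $\cH$-valued functionals, with the Hilbert--Schmidt norm on the derivative.
For $F\in\DD$ and $k\in\cH$,
\[
  \E[\xi(k)F]=\E\langle k,DF\rangle,\qquad
  \operatorname{Var}(F)\leq\E\|DF\|^2 .
\]
The adjoint $D^*$ of $D$ satisfies $D^*(Fk)=F\xi(k)-\langle k,DF\rangle$. If
$\cN=-\cN$ is a Borel subset of $\cX$ and $k\in\cH$, the Cameron--Martin formula
gives
\begin{equation}\label{eq:CM}
  \PP(\varphi\in\cI k+\cN)
  =e^{-\|k\|^2/2}\,\E[\mathbf 1_{\cN}(\varphi)\cosh\xi(k)]
  \geq e^{-\|k\|^2/2}\,\PP(\varphi\in\cN).
\end{equation}

The remaining facts are used only in Section~\ref{sec:signed}. For a
Hilbert--Schmidt operator $K$ with eigenvalues $\mu_i$, let
$\dett(1+K):=\prod_i(1+\mu_i)e^{-\mu_i}$, see~\cite[Chapter~9]{Simon}. The
function $t\mapsto\dett(1+tK)$ is entire, and
$|\dett(1+K)|\leq e^{\|K\|_{\mathrm{HS}}^2/2}$. If $K$ is real and
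$\|K\|_{\mathrm{op}}\leq1/2$, the series for the logarithm gives
$\dett(1+K)\geq e^{-\|K\|_{\mathrm{HS}}^2}$.

A measurable map $U:\cW\to\cH$ is $H$-$C^1$ if, for almost every $w$, the map
$k\mapsto U(w+k)$ is differentiable on $\cH$ and its derivative is continuous in
Hilbert--Schmidt norm. For such a map put
\[
  \Lambda_U:=\dett(1+DU)\exp\Big(-D^*U-\frac12\|U\|^2\Big).
\]
The change of variables theorem of Ramer, Kusuoka, \"Ust\"unel and
Zakai~\cite[Theorem~4.4.1]{UZ} states that the image of $\{\dett(1+DU)=0\}$
under $\mathrm{Id}+U$ is a null set, and that for every measurable $F\geq0$
\begin{equation}\label{eq:area}
  \E\big[F\,|\Lambda_U|\big]=\E\sum_{w\,:\,w+U(w)=\xi}F(w).
\end{equation}

\end{document}
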